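\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{restaterank}{Theorem \ref{thm:rank-one}}
\newtheorem*{restateinf}{Theorem \ref{thm:infinite}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Short Proofs of the Complexity of Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Harrison-Trainor and Ho proved that the cancellation property is $\Pi^0_4$ $m$-complete for torsion-free abelian groups of rank 1, and $\Pi^1_1$ $m$-hard for countable torsion-free abelian groups. We give short proofs of both theorems. In rank 1, we replace Dirichlet's theorem and quadratic reciprocity by a form of Euclid's argument, and reduce directly from the question of whether a $\Pi^0_2$ set is infinite. In infinite rank, we use a vector space with three kinds of distinguished subspaces.
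\end{abstract}

\section{Introduction}

One of Kaplansky's test problems \cite{Kaplansky54} concerns removing a common summand from an isomorphism of abelian groups. Call $A$ \emph{cancellable} if $A \oplus G \cong A \oplus H$ implies $G \cong H$ for all abelian groups $G$ and $H$. Finitely generated abelian groups are cancellable, by work of Cohn \cite{Cohn56} and Walker \cite{Walker56}. For other groups, much of what is known is expressed through the endomorphism ring, which we denote by $E(A)$. Throughout, groups are abelian and subrings contain $1$.

\begin{definition}\label{def:sr}
We say that \emph{$1$ is in the stable range} of a ring $R$ if, for every solution in $R$ of $f_1g_1 + f_2g_2 = 1$, some element of $f_1 + f_2R$ is a unit.
\end{definition}

\begin{theorem}[Evans, Theorem 2 of \cite{Evans73}]\label{thm:evans}
If $1$ is in the stable range of $E(A)$, then $A$ is cancellable.
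\end{theorem}

\begin{theorem}[Fuchs and Loonstra \cite{FuchsLoonstra71}; Theorem 8.12 of \cite{Arnold82}]\label{thm:fl}
A torsion-free group $A$ of rank 1 is cancellable exactly when $A$ is cyclic or $1$ is in the stable range of $E(A)$.
\end{theorem}

Harrison-Trainor and Ho \cite{HTH19} measured how hard it is to recognize a cancellable group. The \emph{index set} of a class of groups consists of the indices of the computable groups in that class. It is \emph{$\Gamma$ $m$-hard} if every set in the complexity class $\Gamma$ is its preimage under some computable function, and \emph{$\Gamma$ $m$-complete} if it also belongs to $\Gamma$. Their main result shows that the quantifier complexity of Theorem \ref{thm:fl} is optimal.

\begin{theorem}[Harrison-Trainor and Ho \cite{HTH19}]\label{thm:rank-one}
The cancellable torsion-free groups of rank 1 have a $\Pi^0_4$ $m$-complete index set. The same holds relative to any oracle.
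\end{theorem}

\noindent The proof in \cite{HTH19}, which is the only earlier one we know, codes a $\Pi^0_4$ statement into the set of primes inverted by $E(A)$. Infinitely many primes may be inverted even when the statement is false, and one must then prevent them from putting $1$ in the stable range. This is done by making them all quadratic residues modulo another prime. The primes, the moduli, and the obstructing primes are chosen in a simultaneous recursion using Dirichlet's theorem and quadratic reciprocity.

We keep from \cite{HTH19} the idea of inverting disjoint finite sets of primes, each of which meets finitely many instances of Definition \ref{def:sr}. But we arrange that a false statement inverts only \emph{finitely many} of these sets, so that there is nothing to prevent. The sets then need no coordination with each other, and we can take them to be the primes in consecutive long intervals.

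The same intervals help with the second theorem of \cite{HTH19}, where the rank is unrestricted.

\begin{theorem}[Harrison-Trainor and Ho \cite{HTH19}]\label{thm:infinite}
The cancellable countable torsion-free groups have a $\Pi^1_1$ $m$-hard index set. The same holds relative to any oracle.
\end{theorem}

\noindent The original proof adapts a construction of Riggs \cite{Riggs15}. It uses nine families of generators, with an infinite set of primes for each link between basis elements, and determines the endomorphism ring exactly. We use three kinds of subspaces and one prime for each subspace, and only need to show that endomorphisms are rational scalars. The conjecture in \cite{HTH19} that the index set is $\Pi^1_2$ $m$-complete is not addressed here.

Our proofs use Theorems \ref{thm:evans} and \ref{thm:fl}, as the original proofs do, along with textbook computability theory \cite{Rogers67,Soare87}. No result of \cite{HTH19} is assumed. The proof of Theorem \ref{thm:rank-one} is contained in Sections \ref{sec:nt} and \ref{sec:rank-one}.

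\section{Some Elementary Number Theory}\label{sec:nt}

Put $N_0 = 1$ and $N_{k+1} = (N_k+1)!$. The $k$th \emph{block} is
\[ P_k = \{ p \text{ prime} \mid N_k < p \leq N_{k+1} \}. \]
The blocks form a computable partition of the primes into finite sets. None is empty, since $P_k$ contains the prime factors of $N_k! + 1$. A subring $R$ of $\Q$ \emph{inverts} a prime $p$ if $1/p \in R$, and inverts a block if it inverts every prime in that block. If $a/b \in R$ is in lowest terms, then $1/b \in R$ by B\'ezout's identity. So $R$ is generated by the inverses of the primes which it inverts.

Part (2) of the next lemma is due to Estes and Ohm \cite{EstesOhm67}. They also gave rings with $1$ in the stable range which invert an infinite and co-infinite set of primes; see also Example 8.3(c) of \cite{Arnold82}. The choice of $t$ in the proof of (1) is a classical variation on Euclid's proof that there are infinitely many primes.

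\begin{lemma}\label{lem:blocks}
Let $R$ be a subring of $\Q$.
\begin{enumerate}
\item If $R$ inverts infinitely many blocks, then $1$ is in the stable range of $R$.
\item If $R$ inverts only finitely many primes, then $1$ is not in the stable range of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $f_1g_1 + f_2g_2 = 1$ in $R$. Let $c \in R$ generate the cyclic group $\Z f_1 + \Z f_2$. Then $f_1 = ca$ and $f_2 = cb$ for coprime integers $a$ and $b$, and $c$ is a unit because $c(ag_1 + bg_2) = 1$. Choose an inverted block $P_k$ with $N = N_k \geq \max(2,|a|,|b|)$, and let $t$ be the product of the primes $p \leq N$ which do not divide $a$.

Each prime $p \leq N$ divides exactly one of $a$ and $bt$, and so does not divide $a + bt$. In particular $a + bt \neq 0$. Also
\[ |a + bt| \leq N + N \cdot N! \leq (N+1)! = N_{k+1}. \]
Hence all prime factors of $a + bt$ lie in $P_k$, and $f_1 + f_2t = c(a+bt)$ is a unit of $R$.

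(2) Suppose that $R$ inverts exactly $r$ primes. Its group of units is generated by these primes and $-1$, so by $r+1$ elements. Let $b$ be a product of $r+2$ distinct odd primes which are not inverted. Then $R/bR \cong \Z/b\Z$. By the Chinese remainder theorem, $(\Z/b\Z)^\times$ is a product of $r+2$ groups of even order, so it maps onto $(\Z/2\Z)^{r+2}$ and cannot be generated by $r+1$ elements. Thus some integer $a$ coprime to $b$ is not congruent modulo $bR$ to any unit of $R$. The equation $ag_1 + bg_2 = 1$ has a solution, but $a + bR$ contains no unit.
\end{proof}

\section{Groups of Rank 1}\label{sec:rank-one}

The following normal form is standard. It amounts to the $\Sigma^0_3$-completeness of the index set of cofinite c.e.\ sets (see Chapter IV of \cite{Soare87}), relativized to $\emptyset'$. We include a direct proof.

\begin{lemma}\label{lem:normal}
For every $\Pi^0_4$ set $S$, there are uniformly $\Pi^0_2$ sets $D_x \subseteq \omega$ such that $x \in S$ if and only if $D_x$ is infinite.
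\end{lemma}

\begin{proof}
Write $x \in S \Longleftrightarrow \forall i\, \exists j\, \forall u\; C(x,i,j,u)$, where $C$ is c.e. Given $x$, call a pair $(j,t)$ a \emph{certificate for $i$} if
\begin{itemize}
\item $\forall u\; C(x,i,j,u)$, and
\item $t$ is least such that $(\forall j' < j)(\exists u < t)\; \neg C(x,i,j',u)$.
\end{itemize}
The first condition is $\Pi^0_2$. So is the second, since it is decidable from $\emptyset'$. The two conditions force $j$ to be the least witness to $\exists j\, \forall u\; C(x,i,j,u)$, and $j$ determines $t$. So $i$ has exactly one certificate if there is a witness, and none otherwise.

Let $D_x$ be the set of codes of finite sequences $(c_0,\ldots,c_{n-1})$ in which each $c_i$ is a certificate for $i$. This set is $\Pi^0_2$ uniformly in $x$, and contains at most one sequence of each length. It is infinite if and only if every $i$ has a certificate, that is, if and only if $x \in S$.
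\end{proof}

Recall that the endomorphisms of a nonzero subgroup $G$ of $\Q$ are multiplications by rationals, so that $E(G) = \{ r \in \Q \mid rG \subseteq G\}$. Recall also that an infinite c.e.\ subgroup of a computable group has a computable copy, uniformly: list its elements without repetition and pull the operations back to $\omega$. We can now prove the main theorem.

\begin{restaterank}
The cancellable torsion-free groups of rank 1 have a $\Pi^0_4$ $m$-complete index set. The same holds relative to any oracle.
\end{restaterank}

\begin{proof}
We begin with the upper bound. Being an index for a torsion-free group $G$ of rank 1 is $\Pi^0_2$, and being cyclic is $\Sigma^0_3$. A rational $a/b$ belongs to $E(G)$ if and only if $(\forall g \in G)(\exists h \in G)\; bh = ag$, which is $\Pi^0_2$. Definition \ref{def:sr} for $E(G)$ says that for all $f_1,f_2,g_1,g_2 \in \Q$ with $f_1g_1 + f_2g_2 = 1$,
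\[ f_1,f_2,g_1,g_2 \in E(G) \;\Longrightarrow\; (\exists h,u \in \Q)\; \bigl[\, h,u \in E(G) \text{ and } (f_1 + f_2h)u = 1 \,\bigr]. \]
The displayed formula is $\Sigma^0_3$. By Theorem \ref{thm:fl}, the index set is $\Pi^0_4$.

For hardness, fix a $\Pi^0_4$ set $S$ and take $D_x$ from Lemma \ref{lem:normal}. Since $\{ e \mid W_e \text{ is infinite}\}$ is $\Pi^0_2$ $m$-complete, there are uniformly c.e.\ sets $W_{x,k}$ such that $k \in D_x$ if and only if $W_{x,k}$ is infinite. Writing $v_p$ for the $p$-adic valuation, define
\[ G(x) = \bigl\{ r \in \Q \;\big|\; v_p(r) \geq -1 - |W_{x,k}| \text{ for all $k$ and all $p \in P_k$} \bigr\}, \]
where the condition on $p$ is vacuous if $W_{x,k}$ is infinite. This is a subgroup of $\Q$. Only the primes in the denominator of $r$ need to be checked, so $G(x)$ is c.e.\ uniformly in $x$, and we can compute an index for a copy of it. It is not cyclic, since it contains $1/p$ for every prime $p$.

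A prime $p \in P_k$ satisfies $\frac{1}{p}G(x) \subseteq G(x)$ if and only if $W_{x,k}$ is infinite. So the primes inverted by $E(G(x))$ are exactly those in $\bigcup_{k \in D_x} P_k$. If $x \in S$, this is a union of infinitely many blocks, and if $x \notin S$, it is finite. By Lemma \ref{lem:blocks} and Theorem \ref{thm:fl}, $G(x)$ is cancellable if and only if $x \in S$.

To relativize, replace ``computable'', ``c.e.'', and $\emptyset'$ by their relative versions here and in Lemma \ref{lem:normal}. The algebra is unchanged.
\end{proof}

\section{Rings with 1 in the Stable Range}

A subring of $\Q$ is \emph{strongly computable} if it is a computable subset of $\Q$. The result of \cite{HTH19} about such rings also follows from Lemma \ref{lem:blocks}.

\begin{theorem}[Harrison-Trainor and Ho \cite{HTH19}]
Within the strongly computable subrings of $\Q$, having $1$ in the stable range is $\Pi^0_2$ $m$-complete.
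\end{theorem}

\begin{proof}
Definition \ref{def:sr} is a $\Pi^0_2$ condition when membership in the ring is decidable. Given $e$, let $R(e)$ be generated by the inverses of the primes in those blocks $P_k$ for which a new element enters $W_e$ at stage $k$. We can decide whether a rational is in $R(e)$ by factoring its denominator. By Lemma \ref{lem:blocks}, $1$ is in the stable range of $R(e)$ if and only if $W_e$ is infinite.
\end{proof}

\section{Groups of Infinite Rank}

We follow the strategy of \cite{HTH19}: if a tree has no path, then Theorem \ref{thm:evans} will apply to its group, and if it has a path, then the group will have infinitely many isomorphic summands. Two ideas come from Riggs \cite{Riggs15}, namely splitting off a summand by changing the basis along a path, and recovering a path by following nonzero coefficients. Marking subspaces by divisibility, and representing a linear map by its graph, are classical techniques; see \cite{Fuchs73} and \cite{Corner69}.

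\begin{restateinf}
The cancellable countable torsion-free groups have a $\Pi^1_1$ $m$-hard index set. The same holds relative to any oracle.
\end{restateinf}

\begin{proof}
For each $\Pi^1_1$ set there is a uniformly computable sequence of nonempty trees in $\omega^{<\omega}$ whose $e$th term has no infinite path exactly when $e$ is in the set \cite{Rogers67}, and this fact relativizes. So it suffices to build from a nonempty tree $T$, uniformly, a $T$-computable torsion-free group $H$ which is cancellable if and only if $T$ has no infinite path.

Let $R$ be the subring of $\Q$ generated by the inverses of the primes in the even-numbered blocks. By Lemma \ref{lem:blocks}, $1$ is in the stable range of every subring of $\Q$ containing $R$. List the primes in the odd-numbered blocks as $p_0 < p_1 < \cdots$. None of them is inverted by $R$.

\paragraph{Construction}
For each $s \in \omega$, take a copy $\{x^s_\sigma \mid \sigma \in T\}$ of $T$, and attach to its root a new infinite branch
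\[ x^s_\varnothing = y^s_0,\; y^s_1,\; y^s_2,\; \ldots. \]
Let $V$ be the $\Q$-vector space with the nodes of this forest as a basis, and let $L$ be their $R$-span. Let $X$ be the subspace spanned by all the $x^s_\sigma$, and $V_n$ the subspace spanned by the nodes of level $n$. For each $n$, let $\pi \colon V_{n+1} \to V_n$ be the linear map sending each node to its parent. Make an effective list $U_0,U_1,\ldots$ of the following subspaces:
\begin{enumerate}
\item the levels $V_n$;
\item the graphs $\Gamma_n = \{ v + \pi v \mid v \in V_{n+1} \}$;
\item all one-dimensional subspaces of $X$.
\end{enumerate}
Define
\[ H = L + \sum_{i,m \in \omega} p_i^{-m} (L \cap U_i). \]
This is an $R$-submodule of $V$. It is c.e.\ in $T$, uniformly, and so we obtain a $T$-computable copy of it.

\paragraph{Verification}
Since $H$ spans $V$, each endomorphism of $H$ extends uniquely to a linear map $V \to V$. We use the same letter for both.

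\begin{claim}\label{cl:preserve}
Every endomorphism $\phi$ of $H$ maps each $U_i$ into itself.
\end{claim}

\begin{proof}
Each $U_i$ is the kernel of a linear map $\theta \colon V \to V$ whose matrix has integer entries. Indeed, write $v_n$ for the component of $v$ in $V_n$. For $V_n$ take $\theta(v) = v - v_n$, and for $\Gamma_n$ take $\theta(v) = v - v_{n+1} - \pi v_{n+1}$. For a line $\Q w$, where $w$ has integer coordinates, take $\theta(v) = \lambda(w)v - \lambda(v)w$, where $\lambda$ is a coordinate function with $\lambda(w) \neq 0$.

Let $p = p_i$, and let $M$ consist of the vectors whose coordinates have denominators prime to $p$. Then $H \subseteq M + U_i$, so $\theta(H) \subseteq M$. If $u \in L \cap U_i$, then $u$ is divisible in $H$ by every power of $p$, and hence so is $\phi(u)$. Therefore $\theta(\phi(u)) \in \bigcap_m p^m M = 0$, which means that $\phi(u) \in U_i$. As $L \cap U_i$ spans $U_i$, the claim follows.
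\end{proof}

\begin{claim}
If $T$ has no infinite path, then $H$ is cancellable.
\end{claim}

\begin{proof}
Let $\phi$ be an endomorphism of $H$. By Claim \ref{cl:preserve}, every nonzero vector of $X$ is an eigenvector of $\phi$, so $\phi$ acts on $X$ as a scalar $c \in \Q$. The linear map $\psi = \phi - c$ vanishes on $X$ and preserves every $V_n$ and $\Gamma_n$. For $v \in V_{n+1}$, the vector $\psi v + \psi\pi v$ lies in $\Gamma_n$, and comparing its two components gives $\psi\pi v = \pi\psi v$.

Fix $s$ and put $w_n = \psi(y^s_n) \in V_n$. Then $w_0 = 0$, because $y^s_0 \in X$, and $\pi w_{n+1} = w_n$. So the coefficient of a node in $w_n$ is the sum of the coefficients of its children in $w_{n+1}$. In particular, a node which occurs in $w_n$ with nonzero coefficient has a child which so occurs in $w_{n+1}$. Starting from a node $x^t_\sigma$ with $\sigma \neq \varnothing$, this would produce an infinite path through $T$. Hence each $w_n$ is a linear combination of the nodes $y^t_n$, $t \in \omega$. As $\pi$ is injective on the span of the $y^t_{n+1}$, induction from $w_0 = 0$ gives $w_n = 0$ for all $n$.

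Thus $\psi$ vanishes on every node, and $\phi = c$. So $E(H)$ is a subring of $\Q$. It contains $R$, and therefore has $1$ in the stable range. By Theorem \ref{thm:evans}, $H$ is cancellable.
\end{proof}

\begin{claim}
If $T$ has an infinite path $f$, then $H$ is not cancellable.
\end{claim}

\begin{proof}
Put $z^s_n = y^s_n - x^s_{f|_n}$, so that $z^s_0 = 0$ and $\pi z^s_{n+1} = z^s_n$. The $x^s_\sigma$, together with the $z^s_n$ for $n \geq 1$, form an $R$-basis of $L$. Letting $Y_s$ be the $\Q$-span of $z^s_1,z^s_2,\ldots$, we have
\[ V = X \oplus \bigoplus_{s \in \omega} Y_s. \]
The module $L$ is the direct sum of its intersections with these summands. So is each $U_i$: the space $V_n$ is spanned by the new basis vectors of level $n$; the space $\Gamma_n$ is spanned by the vectors $e + \pi e$, with $e$ a new basis vector of level $n+1$, each of which lies in a single summand; and the lines lie in $X$. It follows that
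\[ H = (H \cap X) \oplus \bigoplus_{s \in \omega} B_s, \qquad \text{where } B_s = (L \cap Y_s) + \sum_{i,m \in \omega} p_i^{-m}(L \cap U_i \cap Y_s). \]
Here $L \cap Y_s$ is the $R$-span of the $z^s_n$, and $U_i \cap Y_s$ is $\Q z^s_n$, $\Q(z^s_{n+1} + z^s_n)$, or $0$, according as $U_i$ is $V_n$, $\Gamma_n$, or a line in $X$. So $z^0_n \mapsto z^s_n$ induces an isomorphism $B_0 \to B_s$. Therefore $H \oplus B_0 \cong H \cong H \oplus 0$, although $B_0 \neq 0$.
\end{proof}

Thus $H$ is cancellable exactly when $T$ has no infinite path, as required.
\end{proof}

\end{document}
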